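\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Fs}{F^\times}
\newcommand{\MZ}{\mathbb{Z}}
\newcommand{\MQ}{\mathbb{Q}}
\newcommand{\MC}{\mathbb{C}}
\newcommand{\MP}{\mathbb{P}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\lcm}{lcm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Integral dilogarithm relations by specialization]
{Integral dilogarithm relations in higher Chow groups by specialization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Petras's integral reflection, distribution, five-term
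and inversion relations among Totaro cycles. All four follow from one elementary
criterion, which reduces a relation to computing its boundary and evaluating it
at a single point. The criterion also corrects three signs in the five-term
relation and removes a factor $n$ from the distribution relation.

Together with the Abel--Jacobi map, the relations give generators of the torsion
of $CH^2(F,3)$ for every cyclotomic field $F$.
\end{abstract}

\maketitle

\section{Introduction}

For a number field $F$, the motivic cohomology group
$CH^2(F,3)\cong K_3^{ind}(F)$ is known as an abstract group, by the work of
Borel, Levine, and Merkurjev and Suslin:

\begin{thm}[see \cite{Wei} and {\cite[Sect.~5]{KL}}]\label{thm:order}
If $F$ is a number field with $r_2$ complex places, then
$CH^2(F,3)\cong\MZ^{r_2}\oplus\MZ/w_2(F)\MZ$, where $w_2(F)$ is the largest $m$
such that $\mathrm{Gal}(F(\mu_m)/F)$ is killed by $2$.
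\end{thm}

This theorem does not exhibit any cycles. The natural candidates are
combinations of Totaro's curves $C_a$ \cite{Tot,BK}, which behave like the values
$\Li_2(a)$ of the dilogarithm. Gangl and M\"uller-Stach \cite{GM} showed that
these curves satisfy the functional equations of $\Li_2$ with rational
coefficients. Petras \cite{Pet} lifted the equations to the integral complex,
where they acquire correction terms. He used them to find torsion generators
for $\MQ$, $\MQ(i)$, $\MQ(\zeta_3)$, $\MQ(\zeta_5)$ and $\MQ(\zeta_8)$. The
integral regulator needed for this was later justified by Li \cite{Li} and
applied to further cycles by Kerr and Li \cite{KL}.

In \cite{GM} and \cite{Pet} a relation is proved by reparametrizing a curve and
splitting its coordinates one after another. Integrally, most of these steps
create correction terms, which have to be carried along and recombined.

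Here we imitate the classical proof of a functional equation, in which one
differentiates and then evaluates at one point. The boundary takes the place of
the derivative. Theorem~\ref{thm:main} says that a one-parameter family with zero
boundary is constant, provided each of its terms is bad, in a sense defined
below, at no more than one value of the parameter. The proof uses two explicit
types of surfaces, whose admissibility we check, and no moving lemma or
$K$--theory. Each relation then takes a few lines (Section~\ref{sec:rel}). In
Section~\ref{sec:app} we recover Petras's torsion generators. For instance,
$24C_1=0$ now follows directly over $\MQ$, whereas \cite{Pet} passes to $\MQ(i)$
and descends by Levine's injectivity theorem.

The principle of specialization is well known for the dilogarithm itself
\cite{Zag}. It underlies Goncharov's groups $\mathcal{B}_n(F)$ \cite{Gon}, and its
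abstract form is the isomorphism $K_3^{ind}(F)\cong K_3^{ind}(F(t))$, which we do
not use. For a comparison of Goncharov's complex with cycles, with rational
coefficients, see \cite{Bol}. Surfaces as in Lemma~\ref{lem:surface} are the
standard tool of \cite{GM,Pet}. What we add is the integral criterion and the
argument that treats the bad points one at a time.

\medskip
\paragraph*{\textit{Notation}}
Throughout, $F$ is an infinite field and all coefficients are integers.

\section{Bloch's higher Chow groups}

Let $\Box^n=(\MP^1_F\setminus\{1\})^n$, with coordinates $z_1,\dots,z_n$. Its faces
are obtained by setting some coordinates equal to $0$ or $\infty$, and a cycle is
admissible if its components meet all faces properly. The group $Z^p(F,n)$
consists of the admissible cycles of codimension $p$ modulo the degenerate ones,
that is, modulo pull-backs along coordinate projections. Put
$d_i=\partial_i^0-\partial_i^\infty$, the difference of the restrictions to
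$z_i=0$ and $z_i=\infty$. The homology of $Z^p(F,\bullet)$ under
$\partial=\sum_i(-1)^{i-1}d_i$ is $CH^p(F,\bullet)$ \cite{Blo,Lev}. One has
$CH^1(F,1)=\Fs$ and $CH^1(F,2)=0$ \cite{Blo}.

All relations will be identities in
\[
Q=Z^2(F,3)\big/\bigl(\partial Z^2(F,4)+Z^1(F,1)\otimes Z^1(F,2)\bigr).
\]
Thus we discard boundaries and curves with constant first coordinate. This is
the group denoted by $C^2(F,3)/\partial C^2(F,4)$ in \cite{Pet}.

\begin{lem}\label{lem:inj}
The natural map $CH^2(F,3)\to Q$ is injective.
\end{lem}
\begin{proof}
Suppose that $\partial W+\sum_j P_j\times D_j$ is closed, where the $P_j$ are
distinct points of $\Box^1$. Then each $D_j$ is closed, hence a boundary because
$CH^1(F,2)=0$. So each $P_j\times D_j$ is a boundary.
\end{proof}

\section{The Abel--Jacobi map}

The following special case of the integral regulator formula is used only in
Section~\ref{sec:app}. Let $T_i\subset\Box^3(\MC)$ be the locus where $z_i$ is real
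and negative, oriented from $z_i=\infty$ to $z_i=0$.

\begin{thm}[\cite{KLM}, \cite{Li}; see {\cite[Sect.~4]{KL}}]\label{thm:aj}
For a number field $F\subset\MC$ there is a homomorphism
$\Phi\colon CH^2(F,3)\to\MC/4\pi^2\MZ$ such that
\[
\Phi(\mathcal{Z})=-\int_{\mathcal{Z}\cap T_1}\log(z_2)\,d\log(z_3)
\]
whenever $\mathcal{Z}$ meets no face, meets $T_1$ properly, and misses
$T_1\cap T_2$.
\end{thm}

\section{The setup}

Given rational functions $f_1,\dots,f_n$ of one or two variables,
$[f_1,\dots,f_n]$ denotes the cycle in $\Box^n$ which they parametrize, in the
sense of push-forward. It is zero if some $f_i$ is identically $1$. For
$a,c,p,q\in\Fs$ we consider the curves
\begin{gather*}
C_a=\Bigl[1-\frac ax,\,1-x,\,x\Bigr],\\
Z(a,c)=\Bigl[\frac{x-a}{x-1},\,c,\,x\Bigr],\qquad
M(p,q,c)=\Bigl[\frac{x-p}{x-q},\,x,\,c\Bigr].
\end{gather*}
The last two are the correction terms of \cite{Pet}.

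Let $G\subset F(t)^\times$ be the group of functions whose zeros and poles all lie
in $\MP^1(F)$. We call a function \emph{singular} at its zeros and poles. A triple
in $G$ is \emph{admissible} if, wherever two of its members are singular, the
third has the value $1$. Such a triple parametrizes an admissible curve. If two
members are fixed, the admissible choices of the third form a subgroup of $G$.
Indeed, at each point the third member is either unrestricted, or must be
nonsingular, or must equal $1$.

\begin{lem}\label{lem:surface}
If $(p,u,v)$ and $(q,u,v)$ are admissible triples, then the surface
$S=\bigl[\frac{x-p(t)}{x-q(t)},x,u(t),v(t)\bigr]$ is admissible, and
\begin{align*}
d_1S&=[p,u,v]-[q,u,v],&
d_3S&=\sum_R\ord_R(u)\,M\bigl(p(R),q(R),v(R)\bigr),\\
d_2S&=[p/q,u,v],&
d_4S&=\sum_R\ord_R(v)\,M\bigl(p(R),q(R),u(R)\bigr).
\end{align*}
The sums run over those singular points of $u$, respectively $v$, at which $p$ and
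$q$ are nonsingular and have different values.
\end{lem}
\begin{proof}
We may assume $p\ne q$. Let $U\subset\MP^1$ be the open set where $u\neq1$ and
$v\ne1$, and let $\Sigma\subset U\times\Box^2$ be the closure of the curve
$\bigl[\frac{x-p}{x-q},x\bigr]$ over $F(t)$. Then $S$ is the push-forward of
$\Sigma$ under the proper map $(z_1,z_2,u,v)$, so by the projection formula its
faces can be computed on $\Sigma$.

Near a point $R$ where $p$ and $q$ are nonsingular, $\Sigma$ has the equation
$(z_1-1)(z_2-q)=q-p$. Its fiber over $R$ is
$\bigl[\frac{x-p(R)}{x-q(R)},x\bigr]$ if $p(R)\ne q(R)$. Otherwise the fiber is the
degenerate line $z_2=q(R)$, which is empty if $q(R)=1$. In all cases it misses the
vertices of $\Box^2$ and meets the edges in finitely many points.

Now let $R\in U$. If both $u$ and $v$ are singular at $R$, then $p(R)=q(R)=1$ and
the fiber is empty. If exactly one of them is, then $p$ and $q$ are nonsingular
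at $R$. Vertices of $\Box^2$ occur only over the singular points of $p$ and $q$.
Hence only finitely many points of $\Sigma$ have two of the four coordinates in
$\{0,\infty\}$, and none has three. So $S$ is admissible.

The faces $d_3S$ and $d_4S$ consist of the fibers just described. The components of
$d_1S$ and $d_2S$ which dominate $U$ are given by $x=p$, $x=q$ and $x=0$. Any other
component is an edge of $\Box^2$ inside one fiber, and is degenerate.
\end{proof}

For $u,v\in G$ of orders $m,n$ at $R$, let
$\tau_R(u,v)=(-1)^{mn}(u^n/v^m)(R)$ be the tame symbol. It is bimultiplicative and
antisymmetric, and $\tau_R(1-f,f)=1$.

\begin{cor}\label{cor:rules}
The following identities hold in $Q$.
\begin{enumerate}
\item[(i)] If $(u,v,p)$ and $(u,v,q)$ are admissible, then
$[u,v,p/q]=[u,v,p]-[u,v,q]$. In particular, for constant $p,q$ the map
$c\mapsto M(p,q,c)$ is a homomorphism.
\item[(ii)] If $(g,u,v)$ is admissible, $u$ and $v$ have no common singular point,
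and $\lambda\in\Fs$, then $(\lambda g,u,v)$ is admissible and
\[
[\lambda g,u,v]=[g,u,v]+\sum_{g(R)\neq0,\infty}
M\bigl(\lambda g(R),g(R),\tau_R(u,v)\bigr).
\]
\end{enumerate}
\end{cor}
\begin{proof}
For (i), take the boundary of $\bigl[u,v,\frac{x-p}{x-q},x\bigr]$. The faces
belonging to $u$ and $v$ have constant first coordinate. For (ii), the triple
$(\lambda,u,v)$ is admissible, hence so is $(\lambda g,u,v)$. Take $\partial S$ with
$p=\lambda g$ and $q=g$, and use $[\lambda,u,v]=0$ and (i).
\end{proof}

We now let the arguments of $C$, $Z$ and $M$ depend on $t$. In the group
$\bigoplus_{u\in G\setminus\{1\}}G$, written additively, let $(u,v)$ be the element
$v$ of the summand with index $u$, and put $(1,v)=0$. Thus
$(u,vv')=(u,v)+(u,v')$, but there is no such rule in the first entry.

\begin{defn}
A \emph{term} is a symbol $C_f$, $Z(u,v)$ or $M(p,q,c)$ with arguments in $G$, where
also $1-f\in G$. Its \emph{formal boundary} is
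\begin{equation}\label{eq:delta}
\begin{gathered}
\delta C_f=(1-f,f),\qquad \delta Z(u,v)=(u,v)+(v,u),\\
\delta M(p,q,c)=(p,c)-(q,c)-(p/q,c).
\end{gathered}
\end{equation}
These are the boundaries of the corresponding curves over $F(t)$. We call the
pairs on the right the pairs of the term. A point $P\in\MP^1(F)$ is
\begin{itemize}
\item \emph{bad} for the term if both entries of one of its pairs are singular
at $P$;
\item \emph{regular} for the term if each of its pairs has, at $P$, either no
singular entry or an entry equal to $1$.
\end{itemize}
The value $T(P)\in Q$ of a term $T$ at a regular point is obtained by substituting
$t=P$, and is defined to be $0$ if an argument is singular there. A \emph{family}
is a finite integral combination of terms. Formal boundaries and values extend
linearly to families.
\end{defn}

For example, the poles of $f$ are bad for $C_f$, and all other points are regular.
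The next lemma plays the role of the fundamental theorem of calculus.

\begin{lem}\label{lem:stokes}
Let $P\neq P'$ be regular for a term $T$. Suppose that $g\in G$ has divisor
$[P]-[P']$ and equals $1$ at every bad point of $T$. Then $(g,u,v)$ is admissible
for each pair $(u,v)$ of $T$, and
\[
T(P)-T(P')=[g,\delta T]\quad\text{in }Q,
\]
where $[g,\delta T]$ arises from \eqref{eq:delta} on replacing each $(u,v)$ by
$[g,u,v]$.
\end{lem}
\begin{proof}
The first assertion restates the hypotheses. For the second, let $W$ be the
surface obtained by putting $g(t)$ in front of the three coordinates of $T$. We
show that $W$ is admissible and that $\partial W=T(P)-T(P')-[g,\delta T]$, up to
curves with constant first coordinate.

For $W=\bigl[g,\frac{x-p}{x-q},x,c\bigr]$ and $W=\bigl[g,\frac{x-u}{x-1},v,x\bigr]$
this is Lemma~\ref{lem:surface} with the coordinates reordered. The faces
belonging to $g$ give $T(P)-T(P')$. Those belonging to $c$, respectively $v$, have
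constant first coordinate. The others give $-[g,\delta T]$.

Let $T=C_f$. On $U=\{g\ne1\}\cong\Box^1$ the function $f$ has no pole, and
$W\subset U\times\Box^3$ is given by $(1-z_1)z_3=f$ and $z_2=1-z_3$. Since no $z_i$
equals $1$, none of $1-z_1$, $z_2$, $z_3$ vanishes on $W$. As $f$ is finite, none of
them is infinite either. So the only face of $\Box^3$ which is met is $z_1=0$,
along the curve $[g,1-f,f]$. Hence $W$ is admissible. Its fiber over $P$ is
$C_{f(P)}$, or empty if $f(P)=0$, and likewise over $P'$.
\end{proof}

\begin{thm}\label{thm:main}
Let $\Gamma$ be a family with $\delta\Gamma=0$, each of whose terms has at most one
bad point. If $P$ and $P'$ are regular for all its terms, then
$\Gamma(P)=\Gamma(P')$ in $Q$.
\end{thm}
\begin{proof}
Let $P\ne P'$ and choose $g$ with divisor $[P]-[P']$. Group the terms as
$\Gamma=\sum_s\Gamma_s$, where $s$ runs over finitely many points other than $P,P'$,
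and no term of $\Gamma_s$ has a bad point other than $s$. Write
$\delta\Gamma_s=\sum_{u\neq1}(u,v_{s,u})$. The hypothesis $\delta\Gamma=0$ means that
\begin{equation}\label{eq:prod}
\prod_s v_{s,u}=1\qquad\text{for every }u.
\end{equation}
The function $g_s=g/g(s)$ equals $1$ at $s$. So Lemma~\ref{lem:stokes} and
Corollary~\ref{cor:rules}(i) give
\begin{equation}\label{eq:local}
\Gamma_s(P)-\Gamma_s(P')=\sum_u[g_s,u,v_{s,u}].
\end{equation}

We claim that $g_s$ may be replaced by $g$ here. If $u$ is singular at a point $R$,
then $v_{s,u}$ is nonsingular at $R$ for all $s\ne R$. By \eqref{eq:prod}, the same
is then true for $s=R$. Therefore Corollary~\ref{cor:rules}(ii) applies, and the
replacement changes the right side of \eqref{eq:local} by
\[
\sum_{R\ne P,P'}M\Bigl(g(R),\,g_s(R),\,\prod_u\tau_R(u,v_{s,u})\Bigr).
\]
The last argument is $\tau_R(\delta\Gamma_s)$. It equals $1$, because the tame symbol
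kills each of the three expressions in \eqref{eq:delta}. This proves the claim.
Summing over $s$, we get
$\Gamma(P)-\Gamma(P')=\sum_u\bigl[g,u,\prod_sv_{s,u}\bigr]=0$.
\end{proof}

\section{Relations}\label{sec:rel}

Each proof in this section is an application of Theorem~\ref{thm:main}.

\begin{prop}[reflection]
For $a\in\Fs\setminus\{1\}$,
\begin{equation}\label{eq:refl}
C_a+C_{1-a}-C_1=Z(a,1-a).
\end{equation}
\end{prop}
\begin{proof}
The family $C_t+C_{1-t}-Z(t,1-t)$ has formal boundary $0$, and all points except
$\infty$ are regular. Its value at $t=1$ is $C_1$.
\end{proof}

\begin{prop}[distribution]
Let $\zeta\in F$ be a primitive $n$-th root of unity, let $a\in\Fs$, and put
$p_i=\prod_{j=1}^i(1-\zeta^ja)$. Then
\begin{equation}\label{eq:dist}
C_{a^n}=n\sum_{j=1}^nC_{\zeta^ja}+\sum_{i=2}^nM(p_i,1-\zeta^ia,a^n),
\end{equation}
where the last sum is read as $0$ if $a^n=1$.
\end{prop}
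\begin{proof}
Replace $a$ by $t$. The formal boundary of the last sum telescopes to
$(1-t^n,t^n)-\sum_j(1-\zeta^jt,t^n)$, which is
$\delta C_{t^n}-n\sum_j\delta C_{\zeta^jt}$. All points except $\infty$ are regular,
and every term vanishes at $t=0$.
\end{proof}

\begin{prop}[five-term relation]
Let $a\ne b$ be in $\Fs\setminus\{1\}$, and put $X=\frac ab$ and $Y=\frac{1-b}{1-a}$.
Then
\begin{equation}\label{eq:five}
\begin{split}
&C_{XY}-C_Y+C_{1-b}-C_X+C_a-Z\Bigl(\frac1b,\frac1{1-a}\Bigr)\\
&\qquad-M(1-XY,1-X,X)-M(1-XY,1-Y,Y)\\
&\qquad+M(1,1-a,a)+M(1,b,1-b)=0.
\end{split}
\end{equation}
\end{prop}
\begin{proof}
Replace $a$ by $t$, and put $w=1-XY=\frac{b-t}{b(1-t)}$. Then $1-X=(1-t)w$ and
$1-Y=bw$, so
\begin{align*}
\delta\bigl(C_{XY}-C_X-C_Y-M(w,1-X,X)-M(w,1-Y,Y)\bigr)
 &=\bigl(\tfrac1{1-t},X\bigr)+\bigl(\tfrac1b,Y\bigr),\\
\delta\bigl(C_t+M(1,1-t,t)\bigr)&=-\bigl(\tfrac1{1-t},t\bigr),\\
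\delta\bigl(C_{1-b}+M(1,b,1-b)\bigr)&=-\bigl(\tfrac1b,1-b\bigr).
\end{align*}
These add up to $\delta Z\bigl(\frac1b,\frac1{1-t}\bigr)$, so the family has formal
boundary $0$. The terms $C_{XY}$, $C_Y$ and $M(w,1-Y,Y)$ are bad only at $1$. The
others are bad at most at $\infty$. The points $a$ and $0$ are regular. At $t=0$ we
have $X=0$, $Y=1-b$ and $w=1$, so the value there is
\[
-C_{1-b}+C_{1-b}-M(1,b,1-b)+M(1,b,1-b)=0.\qedhere
\]
\end{proof}

For the inversion relation we need the behavior of $Z$ under products.

\begin{lem}
For $c,p,q\in\Fs$,
\begin{equation}\label{eq:z}
Z(c,p)=Z(c,q)+Z(c,p/q)+M(p,q,c).
\end{equation}
\end{lem}
\begin{proof}
Replace $c$ by $t$. Both sides have the same formal boundary, there are no bad
points, and every term vanishes at $t=1$.
\end{proof}

\begin{prop}[inversion]
For $c\in\Fs\setminus\{1\}$,
\begin{equation}\label{eq:inv}
2\bigl(C_c+C_{1/c}-2C_1\bigr)=Z(-c,-c)-Z(-1,-1)+2M(1-c,1-1/c,c).
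\end{equation}
\end{prop}
\begin{proof}
We have to compare the values at $c$ and at $1$ of
\[
2C_t+2C_{1/t}-Z(-t,-t)-2M(1-t,1-1/t,t).
\]
The formal boundary is $2(-t,t)-2(-t,-t)=0$. The last two terms are bad at both
$0$ and $\infty$, so we split them. Choose $r\neq r'$ in $F\setminus\{0,1,c\}$, and put
$h=\frac{t-r}{1-r}$ and $k=\frac{t-r'}{1-r'}$. Replace $Z(-t,-t)$ by
$Z(-t,h)+Z(-t,-t/h)+M(-t,h,-t)$. Then replace each term $M(p,q,\pm t)$ by
$M(p,q,k)+M(p,q,\pm t/k)$. Now every term has at most one bad point, the points
$1$ and $c$ are still regular, and the formal boundary is still $0$. The values at
$1$ and $c$ are unchanged, by \eqref{eq:z} and Corollary~\ref{cor:rules}(i).
\end{proof}

\begin{rem}
We compare these relations with those in the arXiv version of \cite{Pet}.

(a) The distribution relation there is $n$ times \eqref{eq:dist}. Its proof is
written out for $n=2$, and the coefficient $2$ of its last sum should be read as $n$.

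(b) The five-term relation is printed there with the opposite sign in front of
$M(1,b,1-b)$ and of both terms $M(1-XY,\,\cdot\,,\,\cdot\,)$. The correction is
necessary. Indeed, $\partial$ maps $Q$ to
$Z^2(F,2)/\bigl(Z^1(F,1)\otimes\partial Z^1(F,2)\bigr)$. This group contains
$Z^1(F,1)\otimes\Fs$, and on our curves $\partial$ is given by \eqref{eq:delta}. For
$F=\MQ$, $a=2$, $b=3$, the boundary of the printed expression has the nonzero
component $(-\frac13,\frac{16}9)$. We omit the variants modulo $2$-torsion that are
derived in \cite{Pet} from the printed signs.

(c) The inversion relation there has the same left side as \eqref{eq:inv}, with
$c=a/b$, and $24$ terms on the right. That form, with the signs corrected, results
from adding \eqref{eq:five} for $(a,b)$, $(b,a)$, $(\frac1a,\frac1b)$,
$(\frac1b,\frac1a)$ and subtracting \eqref{eq:refl} for $a$, $b$, $\frac1a$, $\frac1b$.
\end{rem}

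\section{Application to number fields}\label{sec:app}

Let $F\subset\MC$ be a number field. By Lemma~\ref{lem:inj} we may regard
$CH^2(F,3)$ as a subgroup of $Q$. As in \cite{Pet}, the relations show that a cycle
is torsion, and $\Phi$ bounds its order from below. The regulator computation is
that of \cite{Pet,KL}.

\begin{lem}\label{lem:roots}
Let $\eta\in F$ with $\eta^m=1$. Then $mM(p,q,\eta)=0$ for all $p,q\in\Fs$, and
$m^2Z(\eta,\eta)=0$. Moreover $mC_\eta\in CH^2(F,3)$ and
$\Phi(mC_\eta)=m\Li_2(\eta)$.
\end{lem}
\begin{proof}
The first claim is Corollary~\ref{cor:rules}(i). By \eqref{eq:z}, the map
$p\mapsto mZ(\eta,p)$ is then a homomorphism, which gives the second. By
Corollary~\ref{cor:rules}(i) again, $mC_\eta=[1-\eta/x,1-x,x^m]$, and this curve
meets no face. It meets $T_1$ along the open segment from $x=0$ to $x=\eta$, which
misses $T_2$. So Theorem~\ref{thm:aj} gives the value
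$-m\int_0^\eta\log(1-x)\frac{dx}x=m\Li_2(\eta)$.
\end{proof}

\subsection{$CH^2(\MQ,3)$}
Euler's formula $6\Li_2(1)=\pi^2$ has the following counterpart for cycles.

\begin{prop}
We have $6C_1=Z(-1,-1)$, and $C_1$ has order $24$ in $CH^2(F,3)$. Hence $C_1$
generates $CH^2(\MQ,3)\cong\MZ/24\MZ$. More generally it generates the torsion of
$CH^2(F,3)$ whenever $w_2(F)=24$, for instance for $\MQ(i)$ and $\MQ(\zeta_3)$.
\end{prop}
\begin{proof}
Relation \eqref{eq:dist} with $n=2$ and $a=1$ gives $2C_{-1}=-C_1$. Relation
\eqref{eq:inv} with $c=-1$ gives $4C_1-4C_{-1}=Z(-1,-1)$. Thus $6C_1=Z(-1,-1)$, and
$24C_1=0$ by Lemma~\ref{lem:roots}. On the other hand, $\Phi(C_1)=\pi^2/6$ has order
$24$. The rest follows from Theorem~\ref{thm:order}.
\end{proof}

\subsection{$CH^2(\MQ(\zeta_N),3)$}
Let $N\ge2$ and $\zeta_N=e^{2\pi i/N}$, and put
$\xi_N=N(C_{\zeta_N}+C_{\bar\zeta_N})$.

\begin{prop}
The torsion of $CH^2(\MQ(\zeta_N),3)$ is cyclic of order $\lcm(24,2N)$ and is
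generated by $C_1$ and $\xi_N$. For $N=5$ it is generated by $C_1+\xi_5$, of order
$120$. For $N=8$ it is generated by $\xi_8$, of order $48$.
\end{prop}
\begin{proof}
The number $w_2(\MQ(\zeta_N))$ is the largest $m$ such that $k^2\equiv1\pmod m$ for
all $k\in\widehat{\MZ}^\times$ with $k\equiv1\pmod N$. Prime by prime, this is
$\lcm(24,2N)$.

Relation \eqref{eq:inv} with $c=\zeta_N$, Lemma~\ref{lem:roots} and $24C_1=0$ show
that $\xi_N$ is torsion. The Fourier series
$\Li_2(e^{2\pi iy})+\Li_2(e^{-2\pi iy})=2\pi^2(y^2-y+\frac16)$, valid for
$0\le y\le1$, gives
\[
\frac{\Phi(C_1)}{4\pi^2}=\frac1{24},\qquad
\frac{\Phi(\xi_N)}{4\pi^2}=\frac1{2N}-\frac12+\frac N{12}\qquad\text{in }\MQ/\MZ.
\]
These two values generate the same subgroup as $\frac1{24}$ and $\frac1{2N}$, and it
has order $\lcm(24,2N)$. By Theorem~\ref{thm:order}, $C_1$ and $\xi_N$ therefore
generate the torsion, and $\Phi$ is injective on it. Finally, $C_1+\xi_5$ has the
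value $\frac7{120}$ and $\xi_8$ has the value $\frac{11}{48}$.
\end{proof}

\begin{rem}
The cycles $4C_i$ and $3C_{\zeta_3}$ have infinite order, since their images under
$\Phi$ are not real. It is also stated in \cite{Pet} that they generate the free
parts for $\MQ(i)$ and $\MQ(\zeta_3)$. The argument given there shows only that they
have infinite order, and we claim no more than that.
\end{rem}

\end{document}
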